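\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\xc}{xc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eu}{\mathrm e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Extension complexity of matroid polyhedra]{The extension complexity of polyhedra for matroids\\ over fields and valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rothvo\ss{} showed that some matroid polytopes, and almost all 0/1-polytopes in $\R^n$, are not projections of any polyhedron with fewer than $2^{n/2-o(n)}$ facets. We prove that the exponent $1/2$ is the right one in both cases. In particular, every matroid polytope is a projection of a polyhedron with at most $3\cdot2^{n/2}$ facets. The method also gives an exponential saving for Fink and Moci's polyhedra of matroids over a discrete valuation ring, when the torsion has bounded exponent. We also determine, up to logarithmic factors in the exponent, the size needed to approximate a polymatroid within any given factor.
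\end{abstract}

\maketitle

\section{Introduction}

A matroid is determined by its base polytope, and this polytope can be given either by its vertices or by Edmonds' rank inequalities \cite{Edmonds}. Fink and Moci extended the first description to \emph{matroids over a valuation ring} \cite{FM1,FM2}. To each such matroid $M$ they attached a polyhedron $P(M)$, and they characterised these polyhedra mainly by their edge directions. Inequalities are less well understood in this setting; see Question~4.11 and the discussion of faces in Section~5 of \cite{FM2}.

Here we ask how many inequalities a matroid polyhedron really needs. The standard measure is the \emph{extension complexity} $\xc(P)$, the least number of inequalities in a linear system whose solution set projects onto $P$. The answer has been unknown even for classical matroids. Rothvo\ss{} \cite{Rothvoss} proved that some matroid on $n$ elements has an independent set polytope of extension complexity
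\begin{equation}\label{eq:R}
\Omega\bigl(2^{n/2}\big/\bigl(n^{5/4}\sqrt{\log(2n)}\bigr)\bigr),
\end{equation}
and his argument gives $2^{n/2-o(n)}$ for almost all 0/1-polytopes. The best general upper bound we are aware of is $O(2^n/n)$ \cite{FKPT}, which is roughly the square of this.

We close both gaps up to polynomial factors. Every matroid polytope has extension complexity at most $3\cdot 2^{n/2}$ (Theorem~\ref{thm:matroid}), and almost every 0/1-polytope has extension complexity $O(n^42^{n/2})$ (Theorem~\ref{thm:typical}). The two constructions are different. The first uses the fact that the fibres of a matroid polytope over a block of coordinates have a common small set of facet normals. The second compresses Hall's inequalities by hashing.

The first construction has two further applications. It lowers the bound for \emph{all} 0/1-polytopes to $O(2^{n-\sqrt{n/2}})$ (Theorem~\ref{thm:all}). It also gives $\xc(P(M))=O(2^{\beta n})$, with $\beta=\beta(L)<1$, for matroids over a discrete valuation ring whose modules are killed by $\m^L$ (Theorem~\ref{thm:DVR}). This last bound has the optimal exponent when $L=1$. We have not determined the exponent for $L\geq2$, and we have no exponential saving for unbounded or non-discrete lengths. For those, Section~\ref{sec:approx} treats approximate formulations: in the worst case, a polymatroid needs size $\exp(n/K^3)$ to be approximated within a factor $K$, up to powers of $\log K$ in the exponent and a polynomial in $n$ (Theorem~\ref{thm:approx}).

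\subsection{Comparison with earlier bounds}
Polynomial formulations are known for special classes, such as regular matroids \cite{AF}; see also \cite{Aprile}. These results give no exponential saving for a general matroid.

Square-root bounds have appeared in neighbouring problems. Hrube\v s and Talebanfard \cite{HT} showed that every $X\subseteq\{0,1\}^n$ is the set of 0/1 points of \emph{some} polytope of extension complexity $O(2^{n/2})$. That polytope need not be $\conv X$. Kwan, Sauermann and Zhao \cite{KSZ} proved square-root bounds for random polytopes of fixed dimension. The perfect matching polytope of $K_n$ has a formulation of size $2^{n/2}n^{O(1)}$, obtained from balanced bipartitions of the vertices \cite{FFGT}.

Lemma~\ref{lem:fibres} is a variant of Balas' formulation for unions of polyhedra \cite{Balas}, in which the pieces share one copy of their inequalities. Perfect hash functions were used to build extended formulations by Kaibel, Pashkovich and Theis \cite{KPT}. Polymatroids can be approximated by ellipsoids within a factor of about $\sqrt n$ \cite{GHIM}. Balcan and Harvey \cite{BH} showed that descriptions of polynomial size cannot achieve a factor much below $n^{1/3}$. The matroids in our appendix are theirs, with other parameters.

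\subsection{Conventions}
The ground set $E$ has $n$ elements. We put $e_A=\sum_{a\in A}e_a$ and $x(A)=\sum_{a\in A}x_a$, and write $Aa$ for $A\cup\{a\}$. The size of a linear system is its number of inequalities; equations are not counted. Thus passing to a face or a projection does not increase extension complexity.

A \emph{polymatroid} is a nondecreasing submodular function $f:2^E\to\R$ with $f(\emptyset)=0$. We write $f(A\mid X)=f(A\cup X)-f(X)$ and
\[Q(f)=\{x\in\R^E_{\geq0}: x(A)\leq f(A)\text{ for all }A\subseteq E\}.\]
If $f$ is the rank function of a matroid, then $Q(f)$ is its independent set polytope, and the base polytope is a face of $Q(f)$.

\section{Fibres over a block of coordinates}\label{sec:fibres}

Suppose we split the coordinates of a polyhedron into two blocks and fix those in the second block. Describing each of the resulting fibres separately costs the number of fibres \emph{times} the size of a fibre. The next lemma replaces this product by a sum when the normal fans of the fibres have a small common refinement.

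\begin{lemma}\label{lem:fibres}
Let $Y\subseteq\R^{d'}$ be finite, and let $P_y\subseteq\R^d$, for $y\in Y$, be nonempty polyhedra with a common recession cone. Call a linear functional $w$ \emph{admissible} if it is bounded below on the $P_y$, and in that case put $\psi_y(w)=\min_{x\in P_y}w\cdot x$.

Let $W$ be a finite set of admissible functionals. Suppose that for every admissible $w$ there are $w_j\in W$ and $c_j\geq0$ such that
\begin{equation}\label{eq:common}
w=\sum_jc_jw_j\qquad\text{and}\qquad\psi_y(w)=\sum_jc_j\psi_y(w_j)\quad\text{for all }y\in Y.
\end{equation}
Then $P=\conv\bigcup_{y\in Y}(P_y\times\{y\})$ satisfies $\xc(P)\leq|Y|+|W|$.
\end{lemma}

\begin{proof}
Consider the following system in $(x,x',\lambda)\in\R^d\times\R^{d'}\times\R^Y$:
\[\lambda\geq0,\qquad\sum_y\lambda_y=1,\qquad x'=\sum_y\lambda_yy,\qquad
w\cdot x\geq\sum_y\lambda_y\psi_y(w)\quad(w\in W).\]
It has $|Y|+|W|$ inequalities. Fix $\lambda$. By \eqref{eq:common}, the inequalities for $w\in W$ imply the same inequality for every admissible $w$. Its right side is the minimum of $w$ on the Minkowski sum $\sum_y\lambda_yP_y$. Hence these inequalities say exactly that $x$ lies in that sum. Letting $\lambda$ vary, we see that the solution set projects onto $P$.
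\end{proof}

\begin{theorem}\label{thm:matroid}
The independent set polytope and the base polytope of any matroid on $n$ elements have extension complexity at most $3\cdot2^{n/2}$. Consequently the maximum extension complexity of either kind of polytope is $2^{n/2-O(\log n)}$.
\end{theorem}

\begin{proof}
Let $\rho$ be the rank function, and partition $E=E_1\sqcup E_2$ with $|E_1|=\lfloor n/2\rfloor$. For an independent set $J\subseteq E_2$, let $\rho_J(A)=\rho(A\mid J)$ for $A\subseteq E_1$. This is the rank function of a minor, and $Q(\rho)$ is the convex hull of the polytopes $Q(\rho_J)\times\{e_J\}$. We apply Lemma~\ref{lem:fibres} with
\[W=\{e_a:a\in E_1\}\cup\{-e_A:\emptyset\neq A\subseteq E_1\}.\]
Here $\psi_J(e_a)=0$ and $\psi_J(-e_A)=-\rho_J(A)$.

Any $w\in\R^{E_1}$ can be written as
\[w=\sum_{a:\,w_a>0}w_ae_a-\sum_jc_je_{A_j},\]
where the $c_j$ are positive and $A_1\subset A_2\subset\cdots$ is a chain of subsets of $\{a:w_a<0\}$. Choose a basis of $A_1$ for $\rho_J$, extend it to a basis of $A_2$, and so on. The resulting independent set minimises every term of this expression at once. So \eqref{eq:common} holds for every $J$, with a decomposition of $w$ that does not depend on $J$. Therefore
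\[\xc(Q(\rho))\leq2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}+\lfloor n/2\rfloor\leq3\cdot2^{n/2}.\]

The base polytope $B$ is a face of $Q(\rho)$, so it obeys the same bound. In the other direction, $Q(\rho)=\{x:0\leq x\leq x'\text{ for some }x'\in B\}$, whence $\xc(Q(\rho))\leq\xc(B)+2n$. The last assertion now follows from \eqref{eq:R}.
\end{proof}

Written out, the formulation of $Q(\rho)$ is
\[\lambda\geq0,\qquad\sum_J\lambda_J=1,\qquad x|_{E_2}=\sum_J\lambda_Je_J,\qquad x|_{E_1}\geq0,\]
\[x(A)\leq\sum_J\lambda_J\,\rho(A\mid J)\qquad(A\subseteq E_1).\]
It uses the vertex description on one half of the ground set and the rank description on the other. The whole rank function is stored in its $2^{|E_1|}\times2^{|E_2|}$ array of coefficients.

Without the exchange axiom the fibres have many more normals, but the lemma still applies to a shorter block.

\begin{theorem}\label{thm:all}
Every 0/1-polytope in $\R^n$ has extension complexity $O(2^{n-\sqrt{n/2}})$.
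\end{theorem}

\begin{proof}
Assume $n\geq2$, and let $k=\lfloor\sqrt{n/2}\rfloor$. Fixing the last $n-k$ coordinates to 0 or 1 gives at most $2^{n-k}$ nonempty fibres, each a 0/1-polytope in $\R^k$. Consider the arrangement of hyperplanes $w\cdot z=0$, where $z$ runs over the nonzero vectors of $\{-1,0,1\}^k$. Each of its regions determines the order of the values of $w$ on $\{0,1\}^k$, so every $\psi_y$ is linear on its closure. The regions are pointed cones. Hence \eqref{eq:common} holds if $W$ contains a generator of each ray of the arrangement.

A ray lies on $k-1$ independent hyperplanes, so there are at most $2\cdot3^{k(k-1)}\leq3^{k^2}\leq2^{0.8n}$ rays. Lemma~\ref{lem:fibres} gives the bound $2^{n-k}+2^{0.8n}$.
\end{proof}

\section{The polyhedron $P(M)$}\label{sec:P}

We recall what we need from \cite{FM2}. Let $R$ be a valuation ring of height one, with maximal ideal $\m$. A \emph{matroid over $R$} assigns a finitely presented module $M(A)$ to each $A\subseteq E$. It is required that for all $A$, $b$, $c$ there exist $x,y\in M(A)$ with
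\[M(Ab)\cong M(A)/(x),\qquad M(Ac)\cong M(A)/(y),\qquad M(Abc)\cong M(A)/(x,y).\]
Let $t_i(A)$ be the least length of a quotient of $M(A)$ by $i$ elements. This is a convex, nonincreasing function of $i$ which is eventually zero. The polyhedron of $M$ is
\[P(M)=\conv\{(e_A,i,t_i(A)):A\subseteq E,\ i\in\Z_{\geq0}\}+\cone\{(\underline0,0,1)\}\subseteq\R^E\times\R^2.\]
Its recession cone is $\cone\{(\underline0,1,0),(\underline0,0,1)\}$. We use the following fact \cite[Theorem~5.3]{FM2}.
\begin{itemize}
\item[(E)] After the last coordinate is forgotten, each edge of $P(M)$ has direction $e-e'$ for some $e,e'$ in the set $\{(e_a,0):a\in E\}\cup\{(\underline0,0),(\underline0,1)\}$.
\end{itemize}

\begin{theorem}\label{thm:DVR}
Let $R$ be a discrete valuation ring and $L\geq1$ an integer. If $M$ is a matroid over $R$ on $n$ elements with $\m^LM(\emptyset)=0$, then
\[\xc(P(M))\leq(L+5)\,2^{\beta n},\qquad\text{where}\quad\beta=1-\frac1{\log_2(2L+2)}.\]
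For every $L$, some such $M$ has $\xc(P(M))\geq2^{n/2-O(\log n)}$. In particular the exponent $\beta=1/2$ is optimal when $L=1$.
\end{theorem}

\begin{proof}
All the $t_i(A)$ are integers. Since $M(Aa)$ is a quotient of $M(A)$ by one element, and cyclic submodules have length at most $L$, we have
\begin{equation}\label{eq:steps}
t_i(A)\geq t_i(Aa)\geq t_{i+1}(A)\geq t_i(A)-L.
\end{equation}
Partition $E=E_1\sqcup E_2$ with $|E_1|=k$. For $J\subseteq E_2$, let $P_J\subseteq\R^{E_1}\times\R^2$ be the face of $P(M)$ on which the coordinates in $E_2$ equal $e_J$. These faces have a common recession cone, and $P(M)$ is the convex hull of the $P_J\times\{e_J\}$. A functional $(w,u,c)$ is admissible exactly when $u,c\geq0$. Let $W$ consist of
\[(\pm e_a,0,0)\quad(a\in E_1),\qquad(\underline0,1,0),\qquad(w,u,1)\quad\bigl((w,u)\in\{0,\ldots,L\}^{k+1}\bigr).\]
We verify \eqref{eq:common}. The case $c=0$ is immediate, because every $P_J$ projects onto $[0,1]^{E_1}\times[0,\infty)$. So let $c=1$, in which case
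\[\psi_J(w,u,1)=\min\{w(A)+ui+t_i(A\cup J):A\subseteq E_1,\ i\geq0\}.\]

First we reduce to a bounded range. Replace each coordinate of $(w,u)$ by the nearest point of $[0,L]$, obtaining $(w',u')$, and take a pair $(A,i)$ attaining $\psi_J(w',u',1)$. Remove from $A$ all $a$ with $w_a>L$, add to $A$ all $a$ with $w_a<0$, and replace $i$ by $0$ if $u>L$. By \eqref{eq:steps}, none of these changes increases the value of $(w',u',1)$. The new pair also minimises each term of
\[(w,u,1)-(w',u',1)=\sum_a(w_a-w'_a)(e_a,0,0)+(u-u')(\underline0,1,0).\]
It therefore suffices to prove \eqref{eq:common} when $(w,u)\in[0,L]^{k+1}$.

Next, each bounded edge of $P_J$ has direction $(e-e',\delta)$, with $e\neq e'$ as in (E) and $\delta\in\Z$. If its endpoints belong to different sets $A$, their difference has this form already. If they belong to the same set, the edge lies on the graph of the convex integer sequence $t_i(A\cup J)$, whose slopes are integers. Consequently the function $\psi_J(w,u,1)$ can fail to be affine only along hyperplanes of the forms
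\[w_a\in\Z,\qquad u\in\Z,\qquad w_a-w_b\in\Z,\qquad w_a-u\in\Z.\]
These hyperplanes do not depend on $J$, and they cut $[0,L]^{k+1}$ into simplices with integer vertices. Writing $(w,u)$ as a convex combination of the vertices of a simplex containing it proves \eqref{eq:common}.

Lemma~\ref{lem:fibres} now gives
\[\xc(P(M))\leq2^{n-k}+(L+1)^{k+1}+2k+1.\]
Take $k=\lfloor n/\log_2(2L+2)\rfloor$. Then $2^{n-k}\leq2\cdot2^{\beta n}$, $(L+1)^k\leq2^{\beta n}$ and $2k+1\leq2(L+1)^k$. This proves the upper bound.

Finally, a classical matroid gives a matroid over $R$ with $M(A)=(R/\m)^{\cork A}$. The face of $P(M)$ on which the last two coordinates vanish is the spanning set polytope, and the base polytope is a face of that. The lower bound follows from Theorem~\ref{thm:matroid}.
\end{proof}

\begin{question}
Is $\xc(P(M))\leq2^{n/2+o(n)}$ for every matroid over a valuation ring of height one? We do not know this even for $L=2$.
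\end{question}

\section{Typical 0/1-polytopes}\label{sec:typical}

The normals of a typical 0/1-polytope have no structure that we can exploit. Instead we regard its vertex set as a bipartite graph. Write $\{0,1\}^n=U\times V$, where $U=\{0,1\}^{\lceil n/2\rceil}$ and $V=\{0,1\}^{\lfloor n/2\rfloor}$.

\begin{proposition}\label{prop:hash}
Let $X\subseteq U\times V$ be nonempty, and suppose that $X$ meets $S\times T$ whenever $S\subseteq U$ and $T\subseteq V$ both have $k$ elements. Then $\xc(\conv X)=O(nk^32^{n/2})$.
\end{proposition}

\begin{proof}
The polytope $\conv X$ is a linear image of
\[C=\conv\{(e_u,e_v):(u,v)\in X\}\subseteq\R^U\times\R^V.\]
By the supply and demand form of Hall's theorem \cite{Gale}, a pair $(\mu,\nu)$ of probability vectors lies in $C$ if and only if
\begin{equation}\label{eq:Hall}
\mu(S)+\nu(T)\leq1\qquad\text{whenever }(S\times T)\cap X=\emptyset.
\end{equation}
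In each of these inequalities, $|S|<k$ or $|T|<k$. We construct a small system, valid for $C$, which implies all those with $|T|<k$. Adding the symmetric system for $|S|<k$ then gives a formulation of $C$.

A random map $V\to\{1,\ldots,k^2\}$ is injective on a given set of fewer than $k$ elements with probability at least $1/2$. There are at most $2^{nk}$ such sets. So there is a family $\mathcal H$ of $nk+1$ maps such that each of these sets is mapped injectively by some member. For $h\in\mathcal H$, $u\in U$ and $1\leq j\leq k^2$, introduce a variable $\lambda^h_{u,j}\geq0$, and impose
\[\sum_j\lambda^h_{u,j}=\mu_u\quad(u\in U),\qquad\qquad
\nu_v\leq\sum_{u:\,(u,v)\in X}\lambda^h_{u,h(v)}\quad(v\in V).\]
A vertex $(e_u,e_v)$ of $C$ satisfies these constraints with $\lambda^h_{u,h(v)}=1$ and all other $\lambda^h_{u',j}$ zero. Hence they are valid for $C$.

Conversely, let $S\times T$ be disjoint from $X$ with $|T|<k$, and choose $h\in\mathcal H$ injective on $T$. Sum the inequalities for $h$ over $v\in T$. No variable occurs twice on the right, and no variable with $u\in S$ occurs at all. Therefore
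\[\nu(T)\leq\sum_{u\notin S}\sum_j\lambda^h_{u,j}=1-\mu(S),\]
which is \eqref{eq:Hall}. The system has $(nk+1)(k^2|U|+|V|)$ inequalities.
\end{proof}

\begin{theorem}\label{thm:typical}
There are constants $c,C>0$ such that all but a fraction $o(1)$ of the subsets $X\subseteq\{0,1\}^n$ satisfy
\[\frac{c\,2^{n/2}}{\sqrt{n\log n}}\leq\xc(\conv X)\leq Cn^42^{n/2}.\]
\end{theorem}

\begin{proof}
The lower bound is Rothvo\ss's. His encoding argument \cite[Section~4]{Rothvoss} shows that, for $h\leq2^n$, at most $2^{O(n^4+h^2n\log n)}$ of the $2^{2^n}$ sets $X$ have $\xc(\conv X)\leq h$.

For the upper bound, choose $X$ uniformly at random and put $k=2n$. The probability that $X$ misses some product $S\times T$ with $|S|=|T|=k$ is at most $|U|^k|V|^k2^{-k^2}=2^{-2n^2}$. Now apply Proposition~\ref{prop:hash}.
\end{proof}

\begin{question}
Theorems \ref{thm:all} and \ref{thm:typical} leave the worst case open. Does every 0/1-polytope in $\R^n$ have extension complexity $2^{n/2+o(n)}$?
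\end{question}

\section{Approximate formulations}\label{sec:approx}

Let $M$ be a matroid over any valuation ring of height one, with $M(\emptyset)$ of finite length. By relation (D2) of \cite{FM2}, the function $A\mapsto\length M(\emptyset)-\length M(A)$ is a polymatroid. Its values may be arbitrary in size and need not be integers, so Section~\ref{sec:P} does not apply to it. If we allow an error, we can handle all polymatroids at once.

For $K\geq1$, let $\xc_K(Q)$ be the least extension complexity of a polyhedron $Q'$ with $Q\subseteq Q'\subseteq KQ$; compare \cite{BFPS}.

\begin{theorem}\label{thm:approx}
There are constants $c,C>0$ such that the following hold for all $n$ and all $K\geq2$.
\begin{enumerate}
\item[(a)] Every polymatroid $f$ on $n$ elements has $\xc_K(Q(f))\leq Cn^7\exp\bigl(Cn(\log K)^4/K^3\bigr)$.
\item[(b)] Some matroid rank function $\rho$ on $n$ elements has $\xc_K(Q(\rho))\geq c\,2^{n/(900K^3)}-3n$.
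\end{enumerate}
\end{theorem}

Part (b) combines two known methods, and its proof is in Appendix~\ref{app:lower}. For part (a), fix $f$ and integers $q\geq2$ and $s\geq1$ with $q^3s\geq n$. For $X,A\subseteq E$, define
\begin{align*}
Q_X&=\{y+z:\ y,z\in\R^E_{\geq0},\ \ y(E)\leq f(X),\ \ z(T)\leq f(T\mid X)\text{ whenever }|T|\leq s\},\\
u_X(A)&=f(X)+\min\sum_jf(T_j\mid X),
\end{align*}
where the minimum is over coverings of $A$ by sets $T_j$ of at most $s$ elements. Our approximation will be an intersection of polytopes $Q_X$.

\begin{lemma}\label{lem:QX}
We have $Q(f)\subseteq Q_X$, and $x(A)\leq u_X(A)$ for all $x\in Q_X$ and $A\subseteq E$.
\end{lemma}

\begin{proof}
The second statement follows by adding defining inequalities. For the first, let $x\in Q(f)$ and $g=f(\,\cdot\mid X)$. By Edmonds' theorem \cite{Edmonds}, some $z\in Q(g)$ with $z\leq x$ has
\[z(E)=\min_{A\subseteq E}\bigl(g(A)+x(E\setminus A)\bigr).\]
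Since $g(A)\geq f(A)-f(X)\geq x(A)-f(X)$, this is at least $x(E)-f(X)$. Take $y=x-z$.
\end{proof}

The next lemma lets one set $X$ serve many sets $S$. Either these sets often have large intersections, or a few of them come close to spanning most of the others.

\begin{lemma}\label{lem:dichotomy}
Let $b>0$ and $m>qs$, and let $\mathcal F$ be a nonempty family of $m$-element sets $S$ with $f(S)\leq b$. Then there is a set $X$ such that at least $|\mathcal F|/q^2$ members of $\mathcal F$ contain a nonempty subset $A$ with
\begin{equation}\label{eq:piece}
u_X(A)\leq132\,qb\,|A|/m.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be independent uniform members of $\mathcal F$. Suppose first that $|S\cap S'|\geq m/q$ with probability at least $q^{-2}$. Then some fixed value $X$ of $S'$ has this property. For the corresponding sets $S$, the subset $A=S\cap X$ satisfies $u_X(A)=f(X)\leq b\leq qb|A|/m$.

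Suppose now that the probability is less than $q^{-2}$. Put $r=\lceil n/m\rceil\leq2n/m$, and draw $S,S_1,\ldots,S_q,S'_1,\ldots,S'_r$ independently and uniformly from $\mathcal F$. Let
\[X_i=S_1\cup\cdots\cup S_i,\qquad X=X_q,\qquad I_j=S\cap S'_j,\qquad A=I_1\cup\cdots\cup I_r.\]
Then $f(X)\leq qb$. For $1\leq i\leq q$, submodularity and the exchangeability of $S'_j$ and $S_i$ give
\[\Ex f(I_j\mid X)\leq\Ex f(I_j\mid X_{i-1})=\Ex f(S\cap S_i\mid X_{i-1})\leq\Ex\bigl(f(S\cap X_i)-f(S\cap X_{i-1})\bigr).\]
Summing over $i$ yields $\Ex f(I_j\mid X)\leq b/q$.

Cutting each $I_j$ into sets of at most $s$ elements shows that $u_X(A)\leq qb+Z$, where
\[Z=\sum_j\lceil|I_j|/s\rceil\,f(I_j\mid X).\]
If $|I_j|<m/q$, the factor $\lceil|I_j|/s\rceil$ is at most $2m/(qs)$, because $m>qs$. The opposite event has probability less than $q^{-2}$, and on it the $j$th term is at most $2mb/s$. Hence
\[\Ex Z\leq r\cdot\frac{4mb}{q^2s}\leq\frac{8nb}{q^2s}\leq8qb.\]
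Moreover, if $p_a$ is the probability that $a\in S$, then
\[\Ex|S\setminus A|=\sum_{a\in E}p_a(1-p_a)^r\leq\frac n{\eu r}\leq\frac m\eu.\]

By Markov's inequality, $Z>32qb$ with probability at most $1/4$, and $|A|<m/4$ with probability at most $4/(3\eu)<1/2$. If neither event occurs, then $u_X(A)\leq33qb$ and \eqref{eq:piece} holds. So for some fixed $X$, at least a quarter of the sets $S$ contain a suitable $A$. Finally, $1/4\geq q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
If $K\geq n$, the box $\prod_a[0,f(a)]$ will do. If $K$ is bounded, the defining inequalities of $Q(f)$ will do. Otherwise let $q$ be the largest integer with $1000\,q\ln q\leq K$. Then $2\leq q\leq n$, and $q$ is of order $K/\log K$. Put $s=\lceil n/q^3\rceil$.

Let $b$ range over the positive numbers of the form $2^if(a)$, with $a\in E$ and $0\leq i\leq\lceil\log_2n\rceil$, and let $m$ range over the integers with $qs<m\leq n$. For each pair $(b,m)$, apply Lemma~\ref{lem:dichotomy} to the family of all $m$-element sets with $f(S)\leq b$. Record $X$, discard the sets it serves, and repeat. The family is empty after at most $q^2n$ rounds, since $2^n(1-q^{-2})^{q^2n}<1$.

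Let $\mathcal X$ consist of $\emptyset$ and all the recorded sets, so that $|\mathcal X|=O(n^6)$. Put $Q'=\bigcap_{X\in\mathcal X}Q_X$. Each $Q_X$ has a formulation of size at most
\[2n+1+(\eu n/s)^s=O\bigl(n\,(\eu q^3)^{n/q^3}\bigr),\]
so $\xc(Q')$ obeys the stated bound. By Lemma~\ref{lem:QX}, $Q(f)\subseteq Q'$.

It remains to show that $x(S)\leq Kf(S)$ for $x\in Q'$ and $S\subseteq E$. If $f(S)=0$, this follows from $u_\emptyset(S)=0$. Otherwise one of our numbers $b$ satisfies $f(S)\leq b\leq2f(S)$, because $f(S)$ lies between $\max_{a\in S}f(a)$ and $n$ times this maximum.

As long as more than $qs$ elements of $S$ remain, remove a subset $A$ satisfying \eqref{eq:piece} for the remaining set and some $X\in\mathcal X$. Let $m_0>m_1>\cdots$ be the successive sizes. Then
\[\sum_i\frac{m_i-m_{i+1}}{m_i}\leq1+\ln\frac n{qs}\leq1+2\ln q.\]
The final set has at most $qs$ elements, so $u_\emptyset$ is at most $qb$ on it. Lemma~\ref{lem:QX} now gives
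\[x(S)\leq\bigl(132(1+2\ln q)+1\bigr)qb\leq1000\,q\ln q\cdot f(S)\leq Kf(S).\qedhere\]
\end{proof}

\appendix
\section{The lower bound from Section~\ref{sec:approx}}\label{app:lower}

We use the matroids of Balcan and Harvey \cite{BH}, in a range of parameters not covered by their main theorem, and then count sign patterns as in \cite{GJ}.

\begin{lemma}\label{lem:shatter}
Let $T\geq2$ be an integer and $\kappa\geq2$ an even integer, with $11T^3\kappa\leq n$. Put $m=T\kappa/2$ and $N=2^{\kappa-2}$. There are $m$-element sets $A_1,\ldots,A_N\subseteq E$ with the following property. For every $\mathcal B\subseteq\{1,\ldots,N\}$, some matroid on $E$ has rank at most $\kappa$ on $A_i$ for $i\in\mathcal B$, and has $A_i$ independent for $i\notin\mathcal B$.
\end{lemma}

\begin{proof}
Choose $m$ disjoint blocks of size $22T^2$ in $E$. Form each $A_i$ by picking one element from each block, uniformly and independently. Write $A_J=\bigcup_{i\in J}A_i$.

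Fix $J$ of size $j\leq2T$, and expose its $jm$ choices in turn. Each repeats an earlier choice with conditional probability at most $1/(11T)$. The probability of at least $j\kappa/2$ repetitions is therefore at most
\[\binom{jm}{j\kappa/2}(11T)^{-j\kappa/2}\leq(\eu/11)^{j\kappa/2}\leq2^{-j\kappa}.\]
Since $\sum_{j\geq1}N^j2^{-j\kappa}<1$, we can arrange that
\begin{equation}\label{eq:expand}
|A_J|\geq|J|\,(m-\kappa/2)\qquad\text{whenever }|J|\leq2T.
\end{equation}

The function $F(S,J)=|S\cup A_J|-(m-\kappa)|J|$ is submodular in the pair $(S,J)$. By \eqref{eq:expand} it is at least $|J|\kappa/2$ when $|J|\leq2T$. Define
\[\rho(S)=\min\bigl(\{m\}\cup\{F(S,J):J\subseteq\mathcal B,\ |J|\leq T\}\bigr).\]
Then $\rho(\emptyset)=0$, and adding an element increases $\rho$ by 0 or 1.

We check submodularity on sets $S$ and $S'$. If $\rho(S)=m$ or $\rho(S')=m$, it follows from monotonicity. Otherwise the two values are attained at some $J$ and $J'$, and
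\[\rho(S)+\rho(S')\geq F(S\cup S',J\cup J')+F(S\cap S',J\cap J').\]
The last term is at least $\rho(S\cap S')$. The term before it is at least $\rho(S\cup S')$, either because $|J\cup J'|\leq T$ or because it is at least $T\kappa/2=m$. So $\rho$ is a matroid rank function.

If $i\in\mathcal B$, taking $J=\{i\}$ gives $\rho(A_i)\leq\kappa$. If $i\notin\mathcal B$, then $F(A_i,\emptyset)=m$. For $J\subseteq\mathcal B$ of size $j$ with $1\leq j\leq T$, inequality \eqref{eq:expand} gives
\[F(A_i,J)\geq(j+1)(m-\kappa/2)-j(m-\kappa)\geq m.\]
Hence $\rho(A_i)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
Take $T=\lfloor2K\rfloor+1\leq3K$, and let $\kappa$ be the largest even integer with $11T^3\kappa\leq n$. Then $\kappa\geq n/(297K^3)-2$. We may assume $\kappa\geq2$, since otherwise the claim is trivial for small $c$.

Let $\rho$ be the matroid of Lemma~\ref{lem:shatter} for $\mathcal B$, and suppose $Q(\rho)\subseteq Q'\subseteq KQ(\rho)$. Since $m>K\kappa$, we have $e_{A_i}\in Q'$ if and only if $i\notin\mathcal B$.

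Suppose that all these matroids have $\xc_K(Q(\rho))\leq h_0$, and put $h=h_0+2n$. Use the equations of a formulation to eliminate auxiliary variables, and replace each of the at most $n$ remaining independent equations by two inequalities. Each $Q'$ then takes the form
\[\{x:\ Gx+Hy\leq d\text{ for some }y\}\]
with $h$ rows. Only the column space of $H$ matters, so we may take $y\in\R^h$. Such a system has $v=h(n+h+1)$ real parameters.

By Farkas' lemma, $x\notin Q'$ if and only if some minimal linear dependence $\xi$ among the rows of $H$ is nonnegative and has $\xi\cdot(d-Gx)<0$. By Cramer's rule, this is decided by the signs of the minors of the matrix $(H\mid d-Gx)$. There are at most $2^{2h+1}$ minors, and for fixed $x$ each has degree at most $h$ in the parameters.

Warren's theorem \cite{Warren}, in the form that allows zero signs \cite{GJ}, says that $p$ real polynomials of degree at most $h$ in $v$ variables have at most $(8\eu hp)^v$ sign patterns. Applying it to the minors for the $N$ points $e_{A_i}$ gives
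\[2^N\leq(8\eu h\,2^{2h+1}N)^v.\]
As $N\leq2^n$, it follows that $N=O((h+n)^3)$. Therefore $h_0+3n=\Omega(2^{\kappa/3})$, which is the claim.
\end{proof}

\end{document}
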